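\documentclass[english,amsmath,amssymb,twocolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{babel}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}{\mathbb{E}}
\newcommand{\Cav}{C_{\rm av}}
\newcommand{\Cmax}{C_{\max}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}
\title{Path-spin nonlocality that no finite message can reproduce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Home and Pan argued that remotely switching the path-spin contextuality of one particle of an EPR-Bohm pair reveals a nonlocality different from Bell's. We prove a quantitative form of this difference. The hidden variables may be arbitrarily contextual, provided that the path and spin measurements do not disturb each other's statistics, and the distant wing may send a classical message. Whereas two bits simulate every ordinary Bell test on two qubits, no finite number of bits, even on average, simulates all multipath experiments on a pure entangled state. For Schmidt rank $r$ and visibility $v$ under white noise, the cost is $(r-1)\log_2[1/(1-v)]+O(1)$ bits. A two-qubit state has infinite cost exactly when it is entangled and its kernel contains a product vector. This class includes states that violate no ordinary Bell inequality.
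\end{abstract}
\maketitle

\section{Introduction}

Bell's theorem \cite{bell} shows that a hidden variable account of the EPR-Bohm example needs an influence from one wing to the other. Counted as classical communication, the influence is small. One bit reproduces projective measurements on a singlet \cite{tb}, and two bits reproduce all measurements on any two-qubit state \cite{rtq}. The worst-case cost has recently been shown to become infinite in local dimension four \cite{gois}, but the average cost is finite for any number of singlets \cite{massar}. A separate line of work concerns single particles, whose path and spin can violate a noncontextual realist inequality (NRI), as observed with neutrons \cite{hasegawa}.

Home and Pan \cite{hp} joined these two subjects. They sent one neutron of a singlet through an interferometer and noted that the setting in the other wing decides whether the selected subensembles violate the NRI. From this they inferred a parameter dependence, which they regarded as a new form of nonlocality. Later work turned local contextuality into Bell inequalities \cite{cabello} and studied hidden variables that respect local compatibility relations \cite{temi}. In the closely related broadcast scenario, one particle is split between two receivers. There the noisy singlet is nonlocal for visibility above $0.559$ if the receivers are only required not to signal \cite{bhc,boghiu}, and every entangled state is nonlocal if the devices are assumed to be quantum \cite{sp}. These results exclude models without communication. Sarubi \emph{et al.} \cite{sarubi} added a classical message to the broadcast scenario and derived inequalities for small message alphabets.

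Here we determine how large the influence must be. We give the interferometer many paths and prove three results.

(1) Every pure entangled state needs unbounded communication, even on average. With white noise, the cost is $(r-1)\log_2[1/(1-v)]$ bits up to an additive constant, where $r$ is the Schmidt rank and $v$ the visibility.

(2) A two-qubit state has infinite cost if and only if it is entangled and its kernel contains a product vector.

(3) For the singlet, $N$ paths and $N$ spin levels already force $\log_2N-O(1)$ bits.

The argument runs as follows. Correlations between path and spin force the hidden which-path probabilities to stay near their Born values whenever the incoming state is nearly pure. Those values depend on the state prepared from the other wing. The hidden probabilities therefore reveal that state to high precision, and the message must have carried this information.

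The closest earlier results concern EPR steering, for which pure entangled states and certain mixed states have infinite cost \cite{sainz,nagy}. There the receiving wing is trusted to hold a quantum state. A qubit also has no finite classical substitute when it is measured jointly with an unknown quantum system \cite{naik} or with arbitrarily many qubits from other senders \cite{renner}. Our bounds use a single pair, trust no device, and do not assume that the hidden variables obey quantum theory. The tools descend from the chained inequalities \cite{chain}, Hardy's ladder \cite{ladder}, and their use against no-signalling models \cite{bkp,cr}. In particular, Colbeck and Renner \cite{cr} combined chains with embezzling states \cite{vdh} to recover the Born rule for pure states. Our technical step is a tail bound of this kind for mixed states, strong enough to give the exact rate.

The words ``path'' and ``spin'' may stand for any two degrees of freedom with enough levels. We first describe the setup and the models, and then the measurements and the proofs.

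\section{A multipath variant of the EPR-Bohm example}

A source emits a state $\rho$ on $\mathbb{C}^{d_1}\otimes\mathbb{C}^{d_2}$. In wing 1, a measurement $x$ gives an outcome $a$ and leaves particle 2 in a state $\tau_{a|x}$. In wing 2, a fixed channel distributes the particle's state over path and spin. A path measurement $y$ and a spin measurement $z$ then give outcomes $b$ and $c$. An \emph{experiment} consists of such a channel and finitely many measurements, each with finitely many outcomes. We write $P_\tau(b,c|y,z)$ for the quantum statistics in wing 2 when the incoming state is $\tau$.

Our lower bounds use channels of one type. Choose vectors $t_1,\dots,t_G$ with $\sum_g\ket{t_g}\bra{t_g}=I$ and positive weights $u_1,\dots,u_D$ summing to one, and put
\begin{equation}\label{V}
V\ket\phi=\sum_{g,i}\langle t_g|\phi\rangle\sqrt{u_i}\,\ket{g,i}_{\rm path}\ket{g,i}_{\rm spin}.
\end{equation}
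This isometry splits the beam into $GD$ paths and attaches a different spin level to each. The arrangement of Ref.~\cite{hp} is the case $G=2$, $D=1$, with $t_1,t_2$ the eigenvectors of $\sigma_x$ and a suitable path basis.

The contrast found in Ref.~\cite{hp} does not by itself establish nonlocality. To see this, replace the singlet by an equal mixture of $\ket{\uparrow_z\downarrow_z}$ and $\ket{\downarrow_z\uparrow_z}$. Measuring $\sigma_z$ in wing 1 selects the same path-spin entangled subensembles as before, while measuring $\sigma_x$ selects separable ones. The contrast survives although the source is classical. We therefore need an explicit class of models.

A \emph{box} is a family of distributions $Q(b,c|y,z)$ whose path marginal does not depend on $z$ and whose spin marginal does not depend on $y$. This no-disturbance condition is much weaker than noncontextuality: a box may violate the NRI up to its algebraic maximum. If path and spin are transferred to separate carriers, it is the no-signalling condition of Ref.~\cite{bhc}. A \emph{model} reproduces the quantum statistics in the form
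\begin{multline}\label{model}
P(a,b,c|x,y,z)\\
=\int d\nu(\lambda)\sum_m q(a,m|x,\lambda)\,Q_{m,\lambda}(b,c|y,z).
\end{multline}
Here $\lambda$ is a shared variable independent of the settings, $q$ is a probability distribution, and each $Q_{m,\lambda}$ is a box. The message $m$ carries the whole influence of wing 1 on wing 2. It is a binary string of length $|m|$, drawn from a prefix-free set that may depend on $\lambda$. Kraft's inequality gives $\sum_m2^{-|m|}\le1$ for each $\lambda$. With the empty message, Eq.~(\ref{model}) is the broadcast-local model of Ref.~\cite{bhc}.

The worst-case cost of a model is the length of its longest message. Its average cost is the mean length, maximized over $x$. Taking the infimum over models and then the supremum over experiments defines $\Cmax(\rho)$ and $\Cav(\rho)$. Clearly $\Cav\le\Cmax$.

Conditioned on $x$ and $a$, the box $Q=Q_{m,\lambda}$ is random, with mean $P_{\tau_{a|x}}$. Every linear functional $W$ therefore satisfies
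\begin{equation}\label{mean}
\av_{a,x}\,W(Q)=W(P_{\tau_{a|x}}).
\end{equation}
The which-path measurement is always among the settings $y$. We write $\mu_k$ for the probability that a box gives path $k$, and set
\[
Y_g=\sum_i\mu_{g,i},\qquad p_g(\tau)=\bra{t_g}\tau\ket{t_g}.
\]
Both $Y$ and $p(\tau)$ are probability vectors, and $Y=p(\tau)$ for the box $P_\tau$.

\section{The path-spin measurements and the argument for unbounded nonlocality}

Call a linear combination of the probabilities $Q(b,c|y,z)$ with nonnegative coefficients an \emph{error functional}. We begin by comparing two paths.

\head{Lemma 1.} \emph{Let $k\ne l$ be two paths, $\kappa$ a complex number with $|\kappa|>1$, and $\delta>0$. There are finitely many projective measurements and an error functional $L$ such that every box obeys $\mu_k-\mu_l\le L(Q)$, while on every unit vector $\sum_jc_j\ket j\ket j$ the quantum value of $L$ is at most}
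\begin{equation}\label{lad}
\frac{|\kappa c_k-c_l|^2}{|\kappa|^2-1}+\delta .
\end{equation}

\emph{Proof.} Write $\kappa=Re^{i\theta}$ and $n_j^2=1+R^{2j}$, and fix a positive odd integer $J$. For $-J\le j\le J$, let $E_j$ be the event that a yes-no measurement finds
\begin{align*}
&(\ket k+R^j\ket l)/n_j &&\text{on the path, $j$ even},\\
&(\ket k+e^{i\theta}R^j\ket l)/n_j &&\text{on the spin, $j$ odd}.
\end{align*}
Let $E_{-J-1}$ and $E_{J+1}$ be the which-path outcomes $k$ and $l$. Consecutive events concern different degrees of freedom and can be tested together. By no-disturbance, $Q(E_j)$ does not depend on which neighbour is tested with it. Hence
\begin{align*}
\mu_k-\mu_l&=\sum_{j=-J-1}^{J}\big[Q(E_j)-Q(E_{j+1})\big]\\
&\le\sum_{j=-J-1}^{J}Q(E_j,\ \text{not }E_{j+1})=:L(Q).
\end{align*}

Now evaluate $L$ on the given vector. For $-J\le j<J$, the event $E_j$ leaves the other degree of freedom in the span of $\ket k$ and $\ket l$. Its amplitude along the vector of that span orthogonal to the one defining $E_{j+1}$ is, up to a phase, $R^j(\kappa c_k-c_l)/(n_jn_{j+1})$. Since $n_{j+1}^2-n_j^2=R^{2j}(R^2-1)$, the corresponding probability is
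\[
\frac{|\kappa c_k-c_l|^2}{R^2-1}\left(\frac1{n_j^2}-\frac1{n_{j+1}^2}\right).
\]
These terms telescope to at most the first term of (\ref{lad}). The two end terms are $|c_k|^2(1-n_{-J}^{-2})$ and $|c_k|^2n_J^{-2}$. Each is at most $R^{-2J}$, so it suffices to take $J$ large. \done

Lemma 1 already supplies a valid argument for the two-path setup of Ref.~\cite{hp}. When $\sigma_x$ is measured in wing 1, the which-path outcome is certain, so $|\mu_1-\mu_2|=1$ almost surely. When $\sigma_z$ is measured, the two amplitudes have equal modulus. Take $\kappa=Rc_l/c_k$ with $R$ close to $1$, for both orders of the paths. Then the mean of $|\mu_1-\mu_2|$ is arbitrarily small. The distribution of $Q$ thus depends on $x$, and the message cannot be empty. In essence this is the known chained argument for GHZ states \cite{aolita}. It forces only one bit. To force more, we must constrain probabilities other than $0$, $1/2$ and $1$, and do so in the presence of noise.

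For this purpose take the embezzling weights \cite{vdh}
\begin{equation}\label{emb}
u_i=\frac1{iH_D},\qquad H_D=\sum_{i=1}^D\frac1i .
\end{equation}
We write $(\xi)_+=\max(\xi,0)$, and use the same symbol for a unit vector and its projector.

\head{Lemma 2.} \emph{Let $\psi$ be a unit vector with all $p_g(\psi)>0$, let $0<t\le1$, and let $\delta>0$. For every sufficiently large $D$ there are finitely many path and spin measurements such that every model satisfies, for all $g,a,x$,}
\begin{equation}\label{tail}
\av_{a,x}\big(Y_g-p_g(\psi)-t\big)_+\le\frac{2\eta}{t}+\delta ,
\end{equation}
\emph{where $\eta=1-\bra\psi\tau_{a|x}\ket\psi$.}

\medskip
\emph{Proof.} Fix $g$, and abbreviate $A_h=\langle t_h|\psi\rangle$ and $p_h=|A_h|^2$. For a given $h\ne g$, put
\[
s=\frac{p_g+t}{p_h},\qquad \kappa=\sqrt s\,\frac{A_h}{A_g},
\]
so that $|\kappa|^2-1=t/p_g$. For positive integers $i,j$, let $w_{ij}$ be the length of $(i-1,i]\cap(s(j-1),sj]$. Then $\sum_jw_{ij}=1$ and $\sum_iw_{ij}=s$. Set $u_i$, $\mu_{g,i}$ and $\mu_{h,i}$ equal to zero for $i>D$. This gives
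\begin{align}
Y_g-sY_h&=\sum_{i,j}w_{ij}(\mu_{g,i}-\mu_{h,j})\nonumber\\
&\le\sum_{i\le D}\sum_jw_{ij}L_{ij}(Q)=:W_h(Q).\label{Wh}
\end{align}
For $j\le D$, $L_{ij}$ is the functional of Lemma 1 for the paths $(g,i)$ and $(h,j)$. For $j>D$ we take $L_{ij}=\mu_{g,i}$, whose quantum value also obeys (\ref{lad}), with $c_l=0$.

Let the incoming state be a unit vector $\phi$, and put $B_h=\langle t_h|\phi\rangle$ and $f(\xi)=\sqrt{u_{\lceil\xi\rceil}}$ for $\xi>0$. For each $D$ the sum in (\ref{Wh}) has finitely many nonzero terms, so the additive errors from Lemma 1 can be given a total below $1/D$. By (\ref{V}) and (\ref{lad}),
\[
W_h(P_\phi)\le\frac{p_g}t\int_0^\infty\!\big|\kappa B_gf(\xi)-B_hf(\xi/s)\big|^2d\xi+\frac1D .
\]
The functions $f(\xi)$ and $f(\xi/s)$ have squared $L^2$ norms $1$ and $s$. Their inner product is
\[
\frac1{H_D}\int_0^{\min(1,s)D}\!\!\frac{d\xi}{\sqrt{\lceil\xi\rceil\lceil\xi/s\rceil}}
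=\frac{\sqrt s\ln D+O(1)}{H_D},
\]
which tends to $\sqrt s$. Hence $f(\xi/s)-\sqrt sf(\xi)$ tends to zero in $L^2$ as $D\to\infty$. Uniformly in $\phi$, we obtain
\begin{equation}\label{Whq}
W_h(P_\phi)\le\frac st\,|A_hB_g-A_gB_h|^2+o(1).
\end{equation}

Now put $W=\sum_{h\ne g}p_hW_h$. Multiplying (\ref{Wh}) by $p_h$ and summing gives
\begin{align*}
W(Q)&\ge(1-p_g)Y_g-(p_g+t)(1-Y_g)\\
&\ge Y_g-p_g-t .
\end{align*}
Since also $W\ge0$, we have $W(Q)\ge(Y_g-p_g-t)_+$.

Let $\phi_\perp$ be the component of $\phi$ orthogonal to $\psi$. Completeness of the $t_h$ gives
\begin{align*}
\sum_h|A_hB_g-A_gB_h|^2&=\|B_g\psi-A_g\phi\|^2\\
&=|\langle t_g|\phi_\perp\rangle|^2+p_g\|\phi_\perp\|^2\\
&\le\|t_g\|^2\|\phi_\perp\|^2\le\|\phi_\perp\|^2 .
\end{align*}
Because $p_hs=p_g+t\le2$, Eq.~(\ref{Whq}) yields
\[
W(P_\phi)\le\frac2t\big(1-|\langle\psi|\phi\rangle|^2\big)+\delta
\]
for large $D$. This bound extends by linearity to mixed states, and Eq.~(\ref{mean}) gives (\ref{tail}). \done

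Any finite list of triples $(\psi,t,\delta)$ can be served by one experiment: take $D$ large enough for all of them and include all their measurements. We shall choose the $t_g$ to be informationally complete, meaning that the linear map $\tau\mapsto p(\tau)$ is injective on Hermitian operators.

The matching upper bounds rest on a standard covering argument. We use the trace distance $\sqrt{1-|\langle\psi|\phi\rangle|^2}$ between pure states of $\mathbb{C}^r$. A ball of radius $\xi\le1$ has invariant measure $\xi^{2r-2}$.

\head{Lemma 3.} \emph{For $0<\gamma\le1/r$, there is a list of at most $(4/\gamma)^{r-1}$ pure states of $\mathbb{C}^r$ whose convex hull contains every state $\tau\ge\gamma I$.}

\medskip
\emph{Proof.} Take a maximal list with mutual distances above $\sqrt\gamma$. The balls of radius $\sqrt\gamma/2$ around its members are disjoint, which bounds its size. Let $H$ be Hermitian, with extreme eigenvalues $h_+\ge h_-$. By maximality, some member lies within $\sqrt\gamma$ of a top eigenvector, so its expectation of $H$ is at least $h_+-\gamma(h_+-h_-)$. On the other hand, $\tau\ge\gamma I$ implies that ${\rm Tr}\,H\tau$ is at most this number. No hyperplane therefore separates $\tau$ from the list. \done

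We can now determine the rate.

\head{Theorem 1.} \emph{Let $\Psi$ be a pure state on $\mathbb{C}^{d_1}\otimes\mathbb{C}^{d_2}$ of Schmidt rank $r\ge2$. There is a constant $K$ with the following property. Let $\rho=v\Psi+(1-v)\sigma$, with $0\le v<1$ and any state $\sigma$. Then}
\begin{equation}\label{low}
\Cav(\rho)\ge(r-1)\log_2\frac1{1-v}-K .
\end{equation}
\emph{If $\sigma$ is maximally mixed, then also}
\begin{equation}\label{up}
\Cmax(\rho)\le(r-1)\log_2\frac1{1-v}+K .
\end{equation}
\emph{In particular, $\Cav(\Psi)=\Cmax(\Psi)=\infty$.}

\medskip
\emph{Proof of (\ref{low}).} Let $S_1,S_2$ be the supports of the reduced states of $\Psi$. Fix informationally complete $t_g$, none of them orthogonal to $S_2$, and put $\varepsilon=\sqrt{1-v}$.

A setting $x$ will be an orthonormal basis $\alpha_1,\dots,\alpha_r$ of $S_1$. The complement of $S_1$ is merged with the first outcome. Let $\psi_{a,x}$ be the unit vector along $\langle\alpha_a|\Psi\rangle$. The vector $\alpha_a$ is recovered from $\psi_{a,x}$ by a fixed invertible antilinear map followed by normalization, and this recovery is Lipschitz in trace distance. Together with informational completeness, this gives a constant $K_0$ such that, for every vector $Y$, the states $\alpha_a$ with $\|Y-p(\psi_{a,x})\|_1\le\xi$ form a set of diameter at most $K_0\xi$. Its measure is at most $(K_0\xi)^{2r-2}$.

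In a Haar-random basis each $\alpha_a$ is uniformly distributed. The Haar average of $\exp[-\|Y-p(\psi_{a,x})\|_1/\varepsilon]$ is therefore at most
\[
\int_0^\infty e^{-\xi}(K_0\varepsilon\xi)^{2r-2}d\xi=(2r-2)!\,(K_0\varepsilon)^{2r-2}.
\]
The function being averaged is uniformly continuous on the compact set of pairs formed by a probability vector $Y$ and a basis. We can thus replace Haar measure by a finitely supported distribution $\pi$, losing at most a factor of two. This gives
\begin{equation}\label{spread}
\sum_x\pi(x)\sum_ae^{-\|Y-p(\psi_{a,x})\|_1/\varepsilon}\le K_1\varepsilon^{2r-2}
\end{equation}
for all probability vectors $Y$, with $K_1$ independent of $\varepsilon$. Bases for which all $p_g(\psi_{a,x})$ are positive are dense, and we choose the support of $\pi$ among them.

Apply Lemma 2 to all these $\psi_{a,x}$, with $t=\delta=\varepsilon$. The component $\Psi$ of the source prepares $\psi_{a,x}$ exactly. Hence, for each $x$,
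\[
\sum_aP(a|x)\big(1-\bra{\psi_{a,x}}\tau_{a|x}\ket{\psi_{a,x}}\big)\le1-v=\varepsilon^2 .
\]
Draw $x$ from $\pi$, and consider in any model the random variable
\[
\Delta=\|Y-p(\psi_{a,x})\|_1=2\sum_g\big(Y_g-p_g(\psi_{a,x})\big)_+ .
\]
Equation (\ref{tail}) gives $\av\Delta\le2G(t+2\varepsilon^2/t+\delta)=8G\varepsilon$.

The vector $Y$ depends only on $m$ and $\lambda$. Using $q\le1$, then (\ref{spread}), and then Kraft's inequality, we find
\[
\av\big[2^{-|m|}e^{-\Delta/\varepsilon}\big]\le K_1\varepsilon^{2r-2}.
\]
Concavity of the logarithm now gives
\[
\av|m|\ge(r-1)\log_2\frac1{1-v}-\log_2K_1-8G\log_2e .
\]
Some setting $x$ has at least this mean length, which proves (\ref{low}). Taking $\sigma=\Psi$ and $v\to1$ proves the last assertion of the theorem.

\emph{Proof of (\ref{up}).} Wing 1 refines its measurement into rank-one effects and samples an outcome by the Born rule. For an effect along the unit vector $\alpha$, the state of particle 2 is proportional to
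\[
v\bra\alpha\Psi\ket\alpha+\gamma I,\qquad\gamma=\frac{1-v}{d_1d_2}.
\]
Its block on $S_2$ has trace at most one and eigenvalues at least $\gamma$. After normalization, this block is a mixture of the states in Lemma 3. The remaining block is a multiple of the projector onto $S_2^\perp$. Wing 1 samples a component of the whole mixture and sends its name, which takes at most $(4/\gamma)^{r-1}+1$ values. Wing 2 uses the quantum box of the named state. This model works for every experiment. \done

For the noisy singlet, both costs equal $\log_2[1/(1-v)]+O(1)$. Divergence does not, however, require a source close to a pure entangled state. A single pure conditional state can suffice. Such states have been studied as a resource for steering \cite{song}, and here they decide the question completely for two qubits.

\head{Theorem 2.} \emph{Let $\rho$ be a two-qubit state. If $\rho$ is entangled and its kernel contains a nonzero product vector, then $\Cav(\rho)=\Cmax(\rho)=\infty$. Otherwise both costs are finite.}

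\medskip
\emph{Proof.} A separable state needs no message. If the kernel contains no product vector, compactness gives $\gamma>0$ with $\bra{\alpha\beta}\rho\ket{\alpha\beta}\ge\gamma$ for all unit $\alpha,\beta$. Every state prepared by a rank-one effect is then at least $\gamma I$. The protocol just described uses at most $4/\gamma$ messages.

Suppose now that $\rho$ is entangled, and choose local bases in which $\rho\ket{11}=0$. We claim that $\zeta=\bra{10}\rho\ket{01}$ is nonzero. If it vanished, we could rephase $\ket1$ in wing 1 to make $\bra{00}\rho\ket{10}$ real. Then $\rho$ would equal its partial transpose on wing 1, and a two-qubit state with positive partial transpose is separable \cite{ppt}. Positivity of $\rho$ now also gives $\bra{10}\rho\ket{10}>0$.

For small $s>0$, let setting $s$ be the projective measurement whose outcome $1$ is along $\ket1+s\ket0$. Call the resulting conditional state $\tau_s$. Its unnormalized form has trace $\bra{10}\rho\ket{10}+O(s)$, off-diagonal entry $s\zeta+O(s^2)$, and $\ket1\bra1$ entry $O(s^2)$. Thus
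\[
\tau_s=\ket0\bra0+sT+O(s^2),
\]
with $T$ traceless and nonzero. Choose informationally complete $t_g$, none of them orthogonal to $\psi=\ket0$. The numbers $\bra{t_g}T\ket{t_g}$ sum to zero and do not all vanish, so one of them is positive. Fix that $g$. There are positive constants $c_0,c_1,c_2$ such that, for all small $s$,
\begin{gather*}
P(1|s)\ge c_0,\qquad p_g(\tau_s)-p_g(\psi)\ge c_1s,\\
1-\bra\psi\tau_s\ket\psi\le c_2s^2 .
\end{gather*}

Put $U=Y_g-p_g(\psi)$ and $B=16c_2/c_1$. Apply Lemma 2 with $t=Bs$ and $\delta=c_1s/8$. Together with (\ref{mean}), it gives
\[
\av_{1,s}U\ge c_1s,\qquad\av_{1,s}(U-Bs)_+\le c_1s/4 .
\]
Let $I_s=(c_1s/4,\,2Bs]$. For every real $U$,
\[
U\le c_1s/4+2Bs\,\mathbf 1[U\in I_s]+2(U-Bs)_+ .
\]
Taking expectations shows that $U\in I_s$ with probability at least $c_1/(8B)$, given $s$ and $a=1$. Hence
\begin{equation}\label{window}
\Pr[U\in I_s\,|\,s]\ge\beta:=\frac{c_0c_1}{8B},
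\end{equation}
and $\beta$ does not depend on $s$.

Given an integer $\ell$, choose $n\ge2^{\ell+1}/\beta$ small values of $s$ whose intervals $I_s$ are disjoint. One experiment enforces (\ref{window}) for all of them. For each $\lambda$ there are at most $2^\ell$ messages of length at most $\ell$, and each places $U$ in at most one interval. Therefore
\[
\sum_s\Pr[U\in I_s,\ |m|\le\ell\,|\,s]\le2^\ell\le n\beta/2 .
\]
By (\ref{window}), some setting has $\Pr[|m|>\ell\,|\,s]\ge\beta/2$. Its mean message length is at least $\beta\ell/2$, and $\ell$ is arbitrary. \done

Every two-dimensional subspace of $\mathbb{C}^2\otimes\mathbb{C}^2$ contains a product vector, so all entangled two-qubit states of rank at most two have infinite cost. A sharper example comes from Hirsch \emph{et al.} \cite{hirsch}. With $\Psi_-$ the singlet and $\Pi_0=\ket0\bra0$, they proved that
\begin{multline}\label{G}
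\rho_q=\tfrac14\big[q\Psi_-+(2-q)\,\Pi_0\otimes\tfrac I2\\
+q\,\tfrac I2\otimes\Pi_0+(2-q)\,\Pi_0\otimes\Pi_0\big]
\end{multline}
is entangled but has a local model for all POVMs when $0<q\le1/2$. Since $\rho_q\ket{11}=0$, Theorem 2 applies. \emph{The same state needs no communication in any ordinary Bell test and unbounded communication in path-spin tests.}

The weights (\ref{emb}) call for very large interferometers. For the singlet, geometric weights show that the number of messages grows at least linearly with the number of paths.

\head{Theorem 3.} \emph{For every $n\ge1$ there is an experiment on the singlet, with $n$ settings in wing 1 and with $4n+2$ paths and spin levels, that no model with at most $n/64$ messages per value of $\lambda$ can reproduce.}

\medskip
\emph{Proof.} In (\ref{V}), let $t_0=\ket0$, $t_1=\ket1$, $D=2n+1$ and $u_i\propto2^{-i/n}$. For $x=1,\dots,n$, let outcome $1$, which has probability $1/2$, prepare a pure state $\psi_x$ with
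\[
p_1(\psi_x)/p_0(\psi_x)=2^{-(x-1/2)/n}.
\]
In $V\psi_x$, the paths $(0,i)$ and $(1,j)$ have probabilities proportional to $2^{-i/n}$ and $2^{-(j+x-1/2)/n}$. These are all distinct. Let \emph{list $x$} be the list of paths in decreasing order of probability.

For each consecutive pair in this list, with $l$ before $k$, apply Lemma 1 with $\kappa=c_l/c_k$. Let $W_x$ be the sum of the resulting functionals. Then $W_x(P_{\psi_x})$ can be made arbitrarily small, while $W_x(Q)\ge\sum(\mu_k-\mu_l)_+$, the sum running over these pairs. Define
\[
F_x(Q)=\mu_{0,n+1}-\mu_{0,D}-W_x(Q).
\]
We have $p_0(\psi_x)>1/2$ and $u_{n+1}-u_D=u_1/4\ge1/(4D)$. We may therefore arrange that
\begin{equation}\label{Fq}
F_x(P_{\psi_x})>\frac1{16(n+1)} .
\end{equation}

Fix a box. For $\theta\ge0$, let $A_\theta$ be the set of paths $k$ with $\mu_k>\theta$. Call $\theta$ \emph{good for $x$} if $A_\theta$ is an initial segment of list $x$ that contains $(0,n+1)$ but not $(0,D)$. The set $A_\theta$ fails to be an initial segment only if $\mu_l\le\theta<\mu_k$ for some consecutive pair. Such values of $\theta$ have Lebesgue measure at most $W_x(Q)$. The values good for $x$ thus have measure at least $F_x(Q)_+$.

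A good $\theta$ is below $1/(n+1)$, because $A_\theta$ has at least $n+1$ members. Suppose that $A_\theta$ contains $i_0$ paths with $g=0$ and $j_0$ paths with $g=1$, so that $n+1\le i_0<D$. In list $x$, the path $(1,i_0-x)$ precedes $(0,i_0)$, and $(1,i_0-x+2)$ follows $(0,i_0+1)$. Hence $x$ equals $i_0-j_0$ or $i_0-j_0+1$. Each $\theta$ is thus good for at most two settings, and
\[
\sum_xF_x(Q)_+\le\frac2{n+1}.
\]
Inserting this in (\ref{model}), every model with at most $M$ messages satisfies the Bell-type inequality
\begin{equation}\label{bellM}
\sum_xP(1|x)\,\av_{1,x}F_x(Q)\le\frac{2M}{n+1}.
\end{equation}
By (\ref{mean}) and (\ref{Fq}), the left side exceeds $n/[32(n+1)]$. Hence $M>n/64$. \done

\section{Concluding remarks}

Home and Pan proposed that path-spin nonlocality differs in kind from the nonlocality of an ordinary Bell test. Theorems 1--3 give this proposal a precise meaning. An ordinary test on a pair of qubits never needs more than two bits. Once the hidden variables must respect no-disturbance between path and spin, no finite number suffices for all experiments, even though those variables may be more contextual than quantum mechanics allows. The upper bound in Theorem 1 uses only quantum boxes, so post-quantum boxes save at most a constant number of bits.

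The same conclusion holds in the prepare-and-broadcast scenario \cite{sarubi}. No classical message of bounded length can replace one qubit there, even with arbitrary no-signalling resources between the two receivers. Otherwise wing 1 could sample its own outcome and use that message to simulate a singlet.

Two restrictions should be kept in mind. The no-disturbance condition is essential, as the state (\ref{G}) shows. The bounds also concern the influence of wing 1 on wing 2, which is the direction at issue in Ref.~\cite{hp} and the only causal one when wing 1 is measured first. They do not cover messages sent back after $y$ and $z$ are chosen.

Finally, the interferometers used here grow with the number of bits to be excluded. We have not settled whether a fixed number of paths and spin levels can force unbounded communication, in particular for a spin-1/2 particle in two paths. The constants in Theorems 1 and 3 have not been optimized, and improving them would be the first step towards an experiment.

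\end{document}
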